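\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\theenumi}{(\alph{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PSU}{\mathrm{PSU}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Irred}{Irred}
\DeclareMathOperator{\End}{End}
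\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Ergodic actions of maximal multiplicity]{Ergodic actions of maximal multiplicity for quantum groups of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In an ergodic action of a compact quantum group, the multiplicity of an irreducible co-representation is at most its quantum dimension. We show that for every $n$ this bound is sharp for $\PSU_q(n)$ up to a constant factor, whenever $q^{-2}$ is a prime power. In rank two it can be attained exactly: every system of $d^2$ equiangular lines in $\C^d$ gives such an action of $\PSU_q(3)$, where $q^2+1+q^{-2}=d$. For $q=\sqrt2-1$ we construct an explicit compact quantum group of Kac type that is monoidally equivalent to $\SU_q(3)$. Its dual is a discrete quantum group with property~(T) and the fusion rules of $\SU(3)$.
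\end{abstract}

\maketitle

\section*{Introduction}

The eigenvalues of an ergodic measure-preserving transformation are simple. H\o egh-Krohn, Landstad and St\o rmer \cite{HLS} found the operator algebraic form of this fact: when a compact group acts ergodically on a von Neumann algebra, an irreducible representation occurs at most as often as its dimension. Bounds of this kind control the almost periodic half of the Jacobs--de~Leeuw--Glicksberg splitting. Runde and Viselter \cite{RV} studied that splitting for actions of amenable, co-amenable quantum semigroups. They showed that the almost periodic operators are spanned by spectral subspaces, labelled by the irreducible co-representations $\gamma$ of a co-amenable compact quantum group \cite[Theorem 3.11 and Proposition 4.3]{RV}. How large can these subspaces be? For ergodic actions they are finite dimensional by Boca \cite{Boca}, and Bichon, De Rijdt and Vaes \cite{BDV} proved that
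\begin{equation}\label{eq:bound}
\mult(\gamma)\le\dim_q(\gamma).
\end{equation}
The main co-amenable examples in which the quantum dimension exceeds the usual one are the $q$-deformations of compact Lie groups, and there it is exponentially larger.

The rank one case is well understood. Equality in \eqref{eq:bound} can hold for all irreducible co-representations of $\SU_q(2)$ exactly when $q+q^{-1}$ is an integer \cite{BDV}, and De Commer and Yamashita \cite{DY2} classified all ergodic actions of $\SU_q(2)$ by weighted graphs (see also \cite{EO}). In higher rank the defining equations are heavily overdetermined; we refer to \cite{NY} for a survey. Coideals have at most the classical multiplicities, and for actions induced from proper Levi subgroups the ratio $\mult(\gamma)/\dim_q(\gamma)$ tends to zero. Equality throughout \eqref{eq:bound} amounts to a monoidal equivalence with a quantum group of Kac type, whose dual then has property~(T) by the work of Arano \cite{Arano} and Popa and Vaes \cite{PV}. The only higher rank example that we know of is sporadic and of type $B_2$: it is Jaeger's spin model on the Higman--Sims graph, as interpreted by Kuperberg \cite{KupHS}. In type $A$, the closest work uses affine buildings. Vaes and Valvekens \cite{VV} obtained property~(T) quantum groups from triangle presentations, with representation categories other than that of $\SU_q(3)$. Jones \cite{Jones} and McGovern \cite{McG} obtained module categories for $\mathrm{SL}_n$ in positive characteristic.

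In this paper we construct ergodic actions in type $A$ that reach the bound \eqref{eq:bound}, up to a constant factor in every rank and exactly in rank two. For every $n$ and every prime power $q^{-2}$, the quantum group $\PSU_q(n)$ has an ergodic action with
\[
\mult(\gamma)\ge\prod_{i=1}^{n-1}(1-q^{2i})^{n-i}\cdot\dim_q(\gamma)\qquad\text{for all }\gamma .
\]
The constant tends to $1$ as $q\to0$. For $n=3$, exact equality forces $d=q^2+1+q^{-2}$ to be an integer. Conversely, equality is attained as soon as $\C^d$ contains $d^2$ equiangular lines. Such systems are the SIC-POVMs of quantum information theory. They are known to exist for many $d$, and Zauner \cite{Zauner} conjectured that they exist for all $d$. We do not prove that conjecture, but we show that it is equivalent to the existence of certain ergodic actions of $\SU_q(3)$.

The paper is arranged as follows. Section \ref{sec:prelim} fixes notation and recalls the duality between ergodic actions and tensor functors. Section \ref{sec:hecke} reduces the construction of actions of $\SU_q(n)$ to three identities. In Section \ref{sec:filtrations} we solve these identities using filtrations of a vector space over a finite field, and compute the multiplicities, which are values of Kostka--Foulkes polynomials (Theorem \ref{thm:filtrations}). Section \ref{sec:ranktwo} treats rank two. It contains the correspondence with equiangular lines (Theorem \ref{thm:SIC}), the Kac type forms of $\SU_q(3)$ (Theorem \ref{thm:Kac} and Example \ref{exa:seven}), and a uniform mean ergodic theorem for their duals (Corollary \ref{cor:T}).

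\section{Preliminaries and notation}\label{sec:prelim}

Inner products are linear in the first variable, and $\xi\xi^*$ is the projection onto a unit vector $\xi$. For compact quantum groups and $C^*$-tensor categories we follow \cite{NT}. We write $\Rep(\HH)$ for the category of finite-dimensional unitary co-representations of a compact quantum group $\HH$, and $\Irred(\HH)$ for the set of classes of irreducible ones. Recall that $\HH$ is of \emph{Kac type} if and only if $\dim\gamma=\dim_q\gamma$ for all $\gamma\in\Irred(\HH)$.

\begin{defn}
An action $\alpha:N\to N\overline\otimes L^\infty(\HH)$ on a von Neumann algebra $N$ is \emph{ergodic} if its only fixed points are the scalars. It then preserves a unique normal state, which is faithful. We write $\mult(\gamma)$ for the multiplicity of $\gamma\in\Irred(\HH)$ in the co-representation implementing $\alpha$ on the GNS space. The action has \emph{maximal multiplicity} if $\mult(\gamma)=\dim_q(\gamma)$ for every $\gamma$.
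\end{defn}

\begin{defn}
For a set $I$, let $\E_I$ be the following $C^*$-tensor category. Its objects are the families $X=(X_{xy})_{x,y\in I}$ of Hilbert spaces for which the matrix $(\dim X_{xy})$ has bounded row and column sums. Its morphisms are the bounded families of linear maps, and
\[
(X\otimes Y)_{xz}:=\bigoplus_{y\in I}X_{xy}\otimes Y_{yz}.
\]
The unit $\one$ has $\C$ on the diagonal and $0$ elsewhere.
\end{defn}

Let $F:\Rep(\HH)\to\E_I$ be a unitary tensor functor. The matrices $M_\gamma:=(\dim F(\gamma)_{xy})_{x,y}$ give a representation of the fusion ring, and $M_{\overline\gamma}=M_\gamma^{\mathrm t}$. We call $F$ \emph{connected} if every entry is nonzero in some $M_\gamma$.

\begin{thm}[\cite{DY1,Nesh}]\label{thm:duality}
For every unitary tensor functor $F:\Rep(\HH)\to\E_I$ and every $o\in I$, there is an ergodic action of $\HH$ with $\mult(\gamma)=\dim F(\gamma)_{oo}$ for all $\gamma$. Every ergodic action comes from such a pair $(F,o)$ with $F$ connected, and this pair is unique up to equivalence.
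\end{thm}

The references work with $C^*$-algebras; one passes to von Neumann algebras by the GNS construction for the invariant state. When $I$ is a point, $F$ is a \emph{fiber functor}. Tannaka--Krein duality \cite{Wor} then gives a compact quantum group $\KK$ that is monoidally equivalent to $\HH$, in which $\gamma$ is realized on the space $F(\gamma)$. In particular, $\KK$ is of Kac type if $\dim F(\gamma)=\dim_q(\gamma)$ for all $\gamma$.

\medskip
\noindent\textbf{Standing hypothesis.} We fix $0<q<1$ and an integer $n\ge2$, and put $[k]:=(q^{-k}-q^k)/(q^{-1}-q)$.
\medskip

The quantum group $\SU_q(n)$ is compact and co-amenable, so it belongs to the setting of \cite{RV}. It has the fusion rules of $\SU(n)$. Its irreducible co-representations are labelled by the partitions $\lambda$ with at most $n$ parts, modulo columns of length $n$, and
\begin{equation}\label{eq:dimq}
\dim_q(\lambda)=\prod_{1\le i<j\le n}\frac{[\lambda_i-\lambda_j+j-i]}{[j-i]}.
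\end{equation}
Those with $n$ dividing $|\lambda|$ are the irreducible co-representations of $\PSU_q(n)$. We write $V$ for the fundamental co-representation and $\Lambda^r$ for the one labelled by $(1^r)$. The \emph{fusion graph} of an ergodic action of $\SU_q(n)$ is the directed graph with adjacency matrix $M_V$, for the connected functor of Theorem \ref{thm:duality}.

\section{Hecke triples}\label{sec:hecke}

Given $e\in\End(X\otimes X)$, let $e_i\in\End(X^{\otimes m})$ be the copy of $e$ acting on the factors $i$ and $i+1$.

\begin{defn}\label{def:triple}
A \emph{Hecke triple} in $\E_I$ consists of an object $X$, a projection $e\in\End(X\otimes X)$ and an isometry $S:\one\to X^{\otimes n}$ such that
\begin{gather}
e_1e_2e_1-[2]^{-2}e_1=e_2e_1e_2-[2]^{-2}e_2,\label{eq:H1}\\
SS^*=e_1\wedge\dots\wedge e_{n-1},\label{eq:H2}\\
(S^*\otimes1_X)(1_X\otimes S)=(-1)^{n-1}[n]^{-1}1_X.\label{eq:H3}
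\end{gather}
\end{defn}

These identities hold in $\Rep(\SU_q(n))$ for $X=V$, the projection onto $\Lambda^2$, and the normalized quantum determinant \cite{Wor}. There $e_1\wedge\dots\wedge e_{r-1}$ is the projection of $V^{\otimes r}$ onto $\Lambda^r$. This example is universal.

\begin{thm}\label{thm:universal}
For every Hecke triple $(X,e,S)$ in $\E_I$ there is a unitary tensor functor $F:\Rep(\SU_q(n))\to\E_I$ that maps the triple above to $(X,e,S)$.
\end{thm}

This is a form of results of Kazhdan and Wenzl \cite{KW} and Pinzari \cite{Pinzari}; a proof is given in the appendix. For $n=3$, Hecke triples are another way of writing Kuperberg's $A_2$ relations \cite{KupSp} or Ocneanu's cell systems \cite{EP}. The next lemma halves the work of checking them.

\begin{lem}\label{lem:two}
Let $P,Q$ be projections of the same finite rank, let $\eta$ be a unit vector, and let $0<c<1$. If $PQP=cP+(1-c)\eta\eta^*$, then $QPQ=cQ+(1-c)\eta\eta^*$ and $P\wedge Q=\eta\eta^*$.
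\end{lem}

\begin{proof}
The hypothesis gives $P\eta=\eta$ and $PQP\eta=\eta$, so $Q\eta=\eta$. The operators $PQP$ and $QPQ$ have the same nonzero eigenvalues, with multiplicities. Since the ranks agree, the eigenvalues of $QPQ$ on the range of $Q$ are $1,c,\dots,c$, and $\eta$ is the eigenvector for $1$. Both claims follow.
\end{proof}

We shall answer the following questions affirmatively, for suitable $q$.
\begin{itemize}
\item[(A)] Does $\PSU_q(n)$, $n\ge3$, have an ergodic action with $\inf_\gamma\mult(\gamma)/\dim_q(\gamma)>0$?
\item[(B)] Does $\PSU_q(3)$ have an ergodic action of maximal multiplicity?
\item[(C)] Is $\SU_q(3)$ monoidally equivalent to a compact quantum group of Kac type?
\end{itemize}

\section{Actions from filtrations}\label{sec:filtrations}

In this section $p:=q^{-2}$ is a prime power and $\F$ is the field with $p$ elements. We put $(m)_p:=1+p+\dots+p^{m-1}$ and $(m)_p!:=(1)_p\cdots(m)_p$. Then
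\[
[2]^{-2}=\frac{p}{(p+1)^2},\qquad [n]^{-1}=\frac{p^{(n-1)/2}}{(n)_p}.
\]

\subsection{Motivation}

This subsection is not used in the proofs. The normalized spherical Hecke operators on the Bruhat--Tits building of $\mathrm{PGL}_n(\F((t^{-1})))$ satisfy the fusion rules of $\SU(n)$. On constant functions they act by the quantum dimensions \eqref{eq:dimq}. On a quotient of finite volume the constant function is square integrable, so the diagonal entries of these operators should be comparable to the quantum dimensions. To come from an ergodic action, however, all entries must be nonnegative integers. This happens for the principal congruence subgroup of level $t$. By Soul\'e's description of the fundamental domain \cite{Soule}, the vertices of that quotient are filtrations of $\F^n$, taken up to a shift.

The Hecke triple below combines Iwahori's action of the Hecke algebra on flags \cite{Iwahori} with Jimbo's $R$-matrix \cite{Jimbo}. Its edges are the correspondences used by Beilinson, Lusztig and MacPherson \cite{BLM}.

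\subsection{The construction}

A \emph{filtration} is an increasing sequence $x=(x_k)_{k\in\Z}$ of subspaces of $\F^n$ that equals $0$ for $k\ll0$ and $\F^n$ for $k\gg0$. Write $x\le z$ if $x_k\subseteq z_k$ for all $k$. In that case
\[
z/x:=\bigoplus_k z_k/x_k
\]
is a finite-dimensional graded $\F[t]$-module, where $t$ is the map of degree one induced by the inclusions $z_k\subseteq z_{k+1}$. The filtrations between $x$ and $z$ correspond to its graded submodules. We write $x\to z$ if $x\le z$ and $\dim z/x=1$.

Define the shift $\sigma$ by $(\sigma x)_k:=x_{k+1}$. Then $\dim\sigma x/x=n$. The module $z/x$ is \emph{semisimple}, meaning that $t=0$ on it, if and only if $z\le\sigma x$. Let $o$ be the filtration with $o_k=0$ for $k<0$ and $o_k=\F^n$ for $k\ge0$, and put $\deg x:=\sum_k(\dim x_k-\dim o_k)$.

Let $I$ be the set of $\sigma$-orbits $\dot x$ of filtrations. Put $X_{\dot x\dot y}:=\C$ if $x\to y$ for some representatives, and $X_{\dot x\dot y}:=0$ otherwise. Each row and each column has at most $(n)_p$ nonzero entries, so $X\in\E_I$.

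For a finite-dimensional graded $\F[t]$-module $T$, let $\K(T)$ be the Hilbert space with an orthonormal basis consisting of the composition series
\[
\pi=(0=T^0\subset T^1\subset\dots\subset T^m=T)
\]
by graded submodules. An orbit contains at most one filtration of each degree. Hence the nonzero entries in row $\dot x$ of $X^{\otimes m}$ are the spaces $(X^{\otimes m})_{\dot x\dot z}=\K(z/x)$, where $z\ge x$ and $\dim z/x=m$.

Let $k_i$ be the degree in which $T^i/T^{i-1}$ lies, and put $\inv(\pi):=\#\{i<j:k_i>k_j\}$. For semisimple $T$ of dimension $m$, define
\[
\xi_T:=\frac1{\sqrt{(m)_p!}}\sum_\pi p^{\inv(\pi)/2}\,\pi\in\K(T).
\]
If $m=2$, there are either $p+1$ series without inversions, or two series of which one has an inversion. So $\xi_T$ is then a unit vector.

\begin{defn}\label{def:eS}
Let $e\in\End(X\otimes X)$ act on $\K(T)$, $\dim T=2$, as $\xi_T\xi_T^*$ if $T$ is semisimple and as $0$ otherwise. Let $S:\one\to X^{\otimes n}$ be given at $\dot x$ by the vector $(-1)^{(n-1)\deg x}\,\xi_{\sigma x/x}$.
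\end{defn}

Both are well defined, because $\sigma$ preserves inversions and $(n-1)n$ is even. The operator $e_i$ on $\K(T)$ changes only the term $T^i$ of a series, and acts as $e$ does on $\K(T^{i+1}/T^{i-1})$.

\begin{lem}\label{lem:ss}
Let $T$ be semisimple of dimension $m$. Then $\|\xi_T\|=1$ and $e_1\wedge\dots\wedge e_{m-1}=\xi_T\xi_T^*$ on $\K(T)$. If $m=3$, then \eqref{eq:H1} holds on $\K(T)$.
\end{lem}

\begin{proof}
Filter $T$ by the subspaces $\bigoplus_{j\le k}T_j$. Every subspace $W\subseteq T$ has an associated graded subspace $\gr W\subseteq T$ of the same dimension. So every complete flag $\phi=(\phi^i)$ in $T$ lies over a composition series $\gr\phi$.

In a filtered space, the number of lines with a prescribed leading line in degree $k$ is $p^c$, where $c$ is the dimension of the part of degree less than $k$. Apply this successively to the quotients $T/\phi^{i-1}$, whose associated graded spaces are $T/\gr\phi^{i-1}$. We find that exactly $p^{\inv(\pi)}$ flags lie over $\pi$. Therefore
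\[
J\pi:=p^{-\inv(\pi)/2}\,1_{\gr^{-1}(\pi)}
\]
defines an isometry of $\K(T)$ into the $\ell^2$-space of complete flags. It maps $\xi_T$ to the positive constant function of norm one.

Let $A_i$ be the operator that averages over the $p+1$ flags agreeing with a given flag $\phi$ outside dimension $i$. The series under these flags are those that agree with $\gr\phi$ outside position $i$. By the count above, applied to the plane $\phi^{i+1}/\phi^{i-1}$, such a series $\pi$ occurs $p^{\iota(\pi)}$ times, where $\iota(\pi)=1$ if $k_i>k_{i+1}$ and $\iota(\pi)=0$ otherwise. The difference $\inv(\pi)-\iota(\pi)$ is the same for all of them. Hence
\[
A_iJ\pi=\frac1{p+1}\sum_{\pi'}p^{(\iota(\pi)+\iota(\pi'))/2}J\pi'=Je_i\pi,
\]
where $\pi'$ runs over the series agreeing with $\pi$ outside position $i$.

The operators $(p+1)A_i-1$ are the standard generators of the Hecke algebra with parameter $p$ \cite{Iwahori}, and their braid relation is \eqref{eq:H1} for the $A_i$. The common fixed vectors of the $A_i$ are the constant functions. The lemma follows.
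\end{proof}

\begin{lem}\label{lem:nss}
Let $T$ be of dimension $m$ and not semisimple. Then $e_1\wedge\dots\wedge e_{m-1}=0$ on $\K(T)$. If $m=3$, then both sides of \eqref{eq:H1} vanish on $\K(T)$.
\end{lem}

\begin{proof}
Suppose that $\eta\ne0$ is fixed by every $e_i$, and let $\pi$ be in its support. Then each $T^{i+1}/T^{i-1}$ is semisimple. Moreover, every series differing from $\pi$ in a single term is also in the support, since the vectors $\xi_{T^{i+1}/T^{i-1}}$ have no zero coordinates. Any two composition series are linked by such changes, as in the proof of the Jordan--H\"older theorem. So every series is in the support. But if $v$ is homogeneous and $tv\ne0$, some series has the non-semisimple subquotient $\F[t]v/t^2\F[t]v$. This is a contradiction.

Now let $m=3$. If $t^2\neq0$, no two-dimensional subquotient is semisimple, and $e_1=e_2=0$. Otherwise $tT\subset\ker t$ have dimensions $1$ and $2$. The submodule $T^2$ is semisimple only if $T^2=\ker t$, and $T/T^1$ is semisimple only if $T^1=tT$. Thus $e_1=\eta_1\eta_1^*$ and $e_2=\eta_2\eta_2^*$, for unit vectors supported on the series with $T^2=\ker t$ and $T^1=tT$, respectively.

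The two supports share only the series $0\subset tT\subset\ker t\subset T$. Its degrees have the form $(k+1,l,k)$, and exactly one of the inequalities $k+1>l$ and $l>k$ holds. Hence $\langle\eta_1,\eta_2\rangle^2=p/(p+1)^2=[2]^{-2}$, which gives $e_1e_2e_1=[2]^{-2}e_1$ and $e_2e_1e_2=[2]^{-2}e_2$.
\end{proof}

\begin{prop}\label{prop:triple}
$(X,e,S)$ is a Hecke triple. The associated functor satisfies, for $1\le r\le n$,
\begin{equation}\label{eq:wedge}
\dot x\,M_{\Lambda^r}=\sum_{\substack{x\le z\le\sigma x\\ \dim z/x=r}}\dot z,
\end{equation}
where the elements of $I$ are regarded as basis row vectors.
\end{prop}

\begin{proof}
Lemmas \ref{lem:ss} and \ref{lem:nss} give \eqref{eq:H1}. They also show that $e_1\wedge\dots\wedge e_{r-1}$ has rank one on $\K(z/x)$ if $z\le\sigma x$, and vanishes otherwise. For $r=n$ the only such $z$ is $\sigma x$, so $S$ is an isometry satisfying \eqref{eq:H2}. Once \eqref{eq:H3} is checked, \eqref{eq:wedge} follows as well.

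The left side of \eqref{eq:H3} is a scalar on each edge $x\to y$. It is a sum over the chains from $x$ to $\sigma y$ that pass through both $y$ and $\sigma x$. These correspond to the composition series $\pi$ of the semisimple module $\sigma x/y$, of dimension $n-1$.

Let $y/x$ lie in degree $k$, so that $\sigma y/\sigma x$ lies in degree $k-1$. Putting the step $x\to y$ before $\pi$ adds $\#\{i:k_i<k\}$ inversions. Putting the step $\sigma x\to\sigma y$ after $\pi$ adds $\#\{i:k_i>k-1\}$ inversions. These two numbers sum to $n-1$. Since $\sum_\pi p^{\inv(\pi)}=(n-1)_p!$, the scalar is
\[
\frac{(-1)^{n-1}}{(n)_p!}\sum_\pi p^{\inv(\pi)+(n-1)/2}=(-1)^{n-1}\frac{p^{(n-1)/2}}{(n)_p}=(-1)^{n-1}[n]^{-1}.\qedhere
\]
\end{proof}

\subsection{The multiplicities}

Let $s_\lambda$ and $P_\mu$ be the Schur and Hall--Littlewood polynomials in $n$ variables, the latter with parameter $p$. Primes denote conjugate partitions. We use three facts from \cite[III.2, III.(3.2) and III.(6.5)]{Mac}.
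\begin{enumerate}
\item The $P_\mu$, where $\mu$ has at most $n$ parts, form a basis of the symmetric polynomials, and $s_\lambda=\sum_\mu K_{\lambda\mu}(p)P_\mu$. Here $K_{\lambda\mu}$ is the Kostka--Foulkes polynomial and $|\mu|=|\lambda|$.
\item The Pieri rule holds, with Gaussian binomial coefficients:
\begin{equation}\label{eq:pieri}
s_{(1^r)}P_\mu=\sum_{|\lambda|=|\mu|+r}\ \prod_{i\ge1}\binom{\lambda_i'-\lambda_{i+1}'}{\lambda_i'-\mu_i'}_{\!p}P_\lambda .
\end{equation}
\item $K_{\lambda\mu}$ has nonnegative coefficients. If $\lambda$ dominates $\mu$, it is monic of degree $\sum_i(i-1)(\mu_i-\lambda_i)$.
\end{enumerate}

\begin{thm}\label{thm:filtrations}
Let $n\ge2$ and let $q^{-2}$ be a prime power. Then $\PSU_q(n)$ has an ergodic action such that
\[
\mult(\lambda)=K_{\lambda,(m^n)}(q^{-2})
\]
for every partition $\lambda$ of $mn$ with at most $n$ parts. Consequently, for every $\lambda\in\Irred(\PSU_q(n))$,
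\[
\prod_{i=1}^{n-1}(1-q^{2i})^{n-i}\le\frac{\mult(\lambda)}{\dim_q(\lambda)}\le1\qquad\text{(Question A).}
\]
\end{thm}

\begin{proof}
Restrict the functor of Proposition \ref{prop:triple} to $\Rep(\PSU_q(n))$, and apply Theorem \ref{thm:duality} at the vertex $\dot o$. We have to compute $(M_\lambda)_{\dot o\dot o}$.

Say that a filtration $x\ge o$ has \emph{type} $\mu$ if $\mu_i'=\dim x_{-i}$ for all $i\ge1$. Define a linear map $\Phi$ from the symmetric polynomials to $\C[I]$ by
\[
\Phi(P_\mu):=\sum_{x\text{ of type }\mu}\dot x .
\]
Fix $z$ of type $\lambda$. A filtration $x\ge o$ with $x\le z\le\sigma x$ amounts to an independent choice of subspaces $z_{-i-1}\subseteq x_{-i}\subseteq z_{-i}$, $i\ge1$. So the number of such $x$ of type $\mu$ is the coefficient of $P_\lambda$ in \eqref{eq:pieri}. By \eqref{eq:wedge}, this says that
\[
\Phi(s_{(1^r)}f)=\Phi(f)M_{\Lambda^r}\qquad(1\le r\le n)
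\]
for every symmetric polynomial $f$. The $s_{(1^r)}$ generate the symmetric polynomials, and $\Phi(1)=\dot o$. Hence
\[
\dot o\,M_\lambda=\Phi(s_\lambda)=\sum_\mu K_{\lambda\mu}(p)\Phi(P_\mu).
\]
The only filtration of degree $mn$ in the orbit $\dot o$ is $\sigma^mo$, which has type $(m^n)$. This proves the formula.

Every $\lambda$ as in the statement dominates $(m^n)$, and the degree of $K_{\lambda,(m^n)}$ is $h:=\frac12\sum_{i<j}(\lambda_i-\lambda_j)$. So $\mult(\lambda)\ge q^{-2h}$. On the other hand, \eqref{eq:dimq} gives
\[
\dim_q(\lambda)=q^{-2h}\prod_{i<j}\frac{1-q^{2(\lambda_i-\lambda_j+j-i)}}{1-q^{2(j-i)}}\le q^{-2h}\prod_{i=1}^{n-1}(1-q^{2i})^{-(n-i)}.
\]
This is the lower bound, and the upper bound is \eqref{eq:bound}.
\end{proof}

\begin{example}
For $n=3$, the adjoint co-representation occurs $p^2+p$ times, although its dimension is $8$. The ten-dimensional co-representation labelled by $(3)$ occurs $p^3$ times.
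\end{example}

\section{Analysis of the rank two case}\label{sec:ranktwo}

From now on $n=3$ and $d:=[3]=q^2+1+q^{-2}$. Note that $[2]^2=d+1$ and $\Lambda^2\cong\overline V$.

\begin{lem}\label{lem:integer}
If $\PSU_q(3)$ or $\SU_q(3)$ has an ergodic action of maximal multiplicity, then $d$ is an integer.
\end{lem}

\begin{proof}
Both $V\otimes\overline V$ and $V^{\otimes3}$ are co-representations of $\PSU_q(3)$, so $d^2$ and $d^3$ are integers. Thus $d$ is rational and its square is an integer.
\end{proof}

We therefore assume that $d\ge4$ is an integer.

\begin{defn}[\cite{Zauner,RBSC}]
A \emph{SIC} in $\C^d$ is a family $(\psi_g)_{g\in\Sigma}$ of $d^2$ unit vectors such that $|\langle\psi_g,\psi_h\rangle|^2=1/(d+1)$ for all $g\ne h$.
\end{defn}

Put $P_g:=\psi_g\psi_g^*$. The operator $\sum_gP_g$ has trace $d^2$, and its square has trace $d^3$. By the equality case of the Cauchy--Schwarz inequality,
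\begin{equation}\label{eq:tight}
\sum_{g\in\Sigma}P_g=d\cdot1 .
\end{equation}

Let $\Gamma_d$ be the directed graph whose vertices are $a$, $b$ and the elements of a set $\Sigma$ of size $d^2$. It has $d$ edges from $a$ to $b$ and, for each $g\in\Sigma$, one edge from $b$ to $g$ and one from $g$ to $a$.

\begin{thm}\label{thm:SIC}
The following conditions are equivalent:
\begin{enumerate}
\item there is a SIC in $\C^d$;
\item $\SU_q(3)$ has an ergodic action with fusion graph $\Gamma_d$.
\end{enumerate}
When they hold, $\PSU_q(3)$ has an ergodic action of maximal multiplicity (Question B), and it is monoidally equivalent to a compact quantum group of Kac type.
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b). Put $H:=\C^d$, $X_{ab}:=H$ and $X_{bg}=X_{ga}:=\C$, all other entries being zero. The nonzero entries of $X^{\otimes2}$ are $H$ at $(a,g)$ and at $(g,b)$, and $\ell^2(\Sigma)$ at $(b,a)$. Let $e$ be $P_g$ on the first two. On the third, let $e$ be the operator $\Pi$ given by
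\[
\langle\Pi\delta_h,\delta_g\rangle:=\tfrac1d\langle\psi_g,\psi_h\rangle .
\]
By \eqref{eq:tight}, $\Pi$ is a projection, and its rank is $d$.

The nonzero entries of $X^{\otimes3}$ are $H\otimes\ell^2(\Sigma)$ at $(a,a)$, $\ell^2(\Sigma)\otimes H$ at $(b,b)$, and $H$ at each $(g,h)$. Define $S$ by the unit vectors
\[
S_a:=\frac1d\sum_g\psi_g\otimes\delta_g,\qquad S_b:=\frac1d\sum_g\delta_g\otimes\psi_g,\qquad S_g:=\psi_g .
\]

At $(g,h)$ we have $e_1=P_g$ and $e_2=P_h$. If $g\ne h$, both sides of \eqref{eq:H1} vanish and $e_1\wedge e_2=0$. If $g=h$, then $e_1=e_2=S_gS_g^*$.

At $(a,a)$, the range of $e_1$ has the orthonormal basis $(\psi_g\otimes\delta_g)_g$, and $e_2=1\otimes\Pi$. Both have rank $d^2$, and
\[
\langle e_2(\psi_h\otimes\delta_h),\psi_g\otimes\delta_g\rangle=\frac1d|\langle\psi_g,\psi_h\rangle|^2=\frac{\delta_{gh}}{d+1}+\frac1{d(d+1)} .
\]
Thus $e_1e_2e_1=\frac1{d+1}e_1+\frac d{d+1}S_aS_a^*$, and Lemma \ref{lem:two} gives \eqref{eq:H1} and \eqref{eq:H2} at $(a,a)$. The entry $(b,b)$ is the same, with the tensor factors flipped.

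On each of the edges $g\to a$ and $b\to g$, the left side of \eqref{eq:H3} is $\frac1d\langle\psi_g,\psi_g\rangle=\frac1d$. On $X_{ab}$ it is $d^{-2}\sum_gP_g=\frac1d\cdot1$. So $(X,e,S)$ is a Hecke triple, and Theorems \ref{thm:universal} and \ref{thm:duality} give (b).

(b)$\Rightarrow$(a). Let $F$ be the functor of the action, and identify $H:=F(V)_{ab}$ with $\C^d$. Consider the image $e$ of the projection onto $\Lambda^2\cong\overline V$. Since $M_{\overline V}=M_V^{\mathrm t}$, it has rank one at $(a,g)$ and at $(g,b)$. Call these projections on $H$ respectively $P_g$ and $P_g'$. At the entry $(g,h)$ of $F(V)^{\otimes3}$ we have $e_1=P_g'$ and $e_2=P_h$.

As $\Lambda^3$ is trivial, $P_g'\wedge P_h$ has rank $\delta_{gh}$. So $P_g'=P_g$, and the $P_g$ are distinct. Distinct rank one projections are linearly independent, so for $g\ne h$ the identity \eqref{eq:H1} forces $\operatorname{Tr}(P_gP_h)=[2]^{-2}=1/(d+1)$. This proves (a).

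For the last assertion, define $\nu_a=\nu_b:=d$ and $\nu_g:=1$. Then $M_V\nu=M_V^{\mathrm t}\nu=d\nu$. The fusion ring is generated by $V$ and $\overline V$, so $M_\gamma\nu=\dim_q(\gamma)\nu$ for every $\gamma$. An irreducible co-representation $\gamma$ of $\PSU_q(3)$ is contained in some $V^{\otimes3k}$, and every path of length $3k$ that starts at $a$ ends at $a$. Therefore $F(\gamma)_{ax}=0$ for $x\neq a$, and $\dim F(\gamma)_{aa}=\dim_q(\gamma)$. It follows that $\gamma\mapsto F(\gamma)_{aa}$ is a fiber functor on $\Rep(\PSU_q(3))$, which gives both the action and the quantum group.
\end{proof}

Exact SICs are known in every dimension $4\le d\le15$ and in many others \cite{SG}. Together with Lemma \ref{lem:integer}, this gives the following counterpart of the rank one result of \cite{BDV}.

\begin{cor}
If $q^2+1+q^{-2}<16$, then $\PSU_q(3)$ has an ergodic action of maximal multiplicity if and only if $q^2+1+q^{-2}$ is an integer. If Zauner's conjecture holds, the same is true for all $0<q<1$.
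\end{cor}

\begin{rem}
Two small members of the family $\Gamma_d$ are familiar, although they lie outside our range of $q$. The graph $\Gamma_3$ is the McKay graph of the Heisenberg subgroup of $\SU(3)$ of order $27$, and $\Gamma_2$ is the graph $\mathcal D^{(6)}$ of \cite{EP}. We also note that $q^{-2}=\frac12\bigl(d-1+\sqrt{(d-3)(d+1)}\bigr)$ is a unit in the real quadratic field that appears in the arithmetic of SICs \cite{AFK}.
\end{rem}

To pass from $\PSU_q(3)$ to $\SU_q(3)$ we use SICs with Weyl--Heisenberg symmetry. A unit vector $f\in\ell^2(\Z_d)$ is \emph{fiducial} if
\begin{equation}\label{eq:fiducial}
\Bigl|\sum_{s\in\Z_d}f(s+j)\overline{f(s)}\,\mathrm e^{2\pi\mathrm iks/d}\Bigr|^2=\frac1{d+1}\qquad\text{for all }(j,k)\ne(0,0).
\end{equation}
This means that the translates and modulations of $f$ form a SIC.

\begin{thm}\label{thm:Kac}
Suppose that every prime factor of $d$ is congruent to $1$ modulo $3$, and that $\ell^2(\Z_d)$ contains a fiducial vector. Then $\SU_q(3)$ has an ergodic action of maximal multiplicity. It is monoidally equivalent to a compact quantum group $\KK$ of Kac type whose fundamental co-representation has dimension $d$ (Question C).
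\end{thm}

\begin{proof}
By the assumption on $d$, there is $\theta\in\Z_d$ with $1+\theta+\theta^2=0$. Since $(1-\theta)(1-\theta^2)=3$, the differences between $1$, $\theta$ and $\theta^2$ are invertible. Let $f$ be fiducial, and define $E:\Z_d^3\to\C$ by
\[
E(s+r,\ s+\theta r,\ s+\theta^2r):=f(s)\qquad(s,r\in\Z_d),
\]
and $E:=0$ on all other triples. Any two coordinates of such a triple determine $s$ and $r$. Replacing $r$ by $\theta r$ shows that $E$ is invariant under cyclic permutations.

Put $H:=\ell^2(\Z_d)$ and
\[
Y\delta_a:=\sum_{b,c}E(a,b,c)\,\delta_b\otimes\delta_c,\qquad \Omega:=d^{-1/2}\sum_a\delta_a\otimes\delta_a .
\]
The vectors $Y\delta_a$ have disjoint supports and norm $\|f\|=1$, so $Y$ is an isometry. Let $e:=YY^*$ and $S:=(1\otimes Y)\Omega$. By cyclic invariance we also have $S=(Y\otimes1)\Omega$, and
\[
(S^*\otimes1)(1\otimes S)\delta_a=\frac1d\sum_{a',b,c}\overline{E(a,b,c)}E(b,c,a')\,\delta_{a'}=\frac1d\,\delta_a .
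\]
This is \eqref{eq:H3}.

Consider the operator $O:=(Y^*\otimes1)(1\otimes Y)$ on $H\otimes H$. It satisfies $O\Omega=O^*\Omega=\Omega$, and
\begin{equation}\label{eq:O}
\langle O(\delta_a\otimes\delta_m),\delta_l\otimes\delta_c\rangle=\sum_bE(b,c,m)\overline{E(b,l,a)} .
\end{equation}
The terms of \eqref{eq:O}, for all entries together, are indexed by $b,s,s'\in\Z_d$. The term indexed by $(b,s,s')$ equals $f(s)\overline{f(s')}$, and its position is given by
\begin{align*}
c&=(1-\theta)s+\theta b,& m&=(1-\theta^2)s+\theta^2b,\\
l&=(1-\theta)s'+\theta b,& a&=(1-\theta^2)s'+\theta^2b .
\end{align*}
Putting $j:=s-s'$, we get
\[
m-a=(1-\theta^2)j,\qquad c-l=(1-\theta)j,\qquad a-\theta l=(1-\theta)s' .
\]
Thus, after permuting its rows and its columns, $O$ is a direct sum of $d\times d$ blocks indexed by $j$. Block $j$ has $(l,a)$ entry
\[
g_j\bigl((1-\theta)^{-1}(a-\theta l)\bigr),\qquad\text{where }g_j(s):=f(s+j)\overline{f(s)} .
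\]
After rescaling $a$ and $l$ by units this block is circulant, so its singular values are the moduli of the Fourier coefficients of $g_j$. By \eqref{eq:fiducial}, the singular values of $O$ are $1$, occurring once, and $(d+1)^{-1/2}$. We conclude that
\begin{equation}\label{eq:OO}
O^*O=OO^*=\tfrac1{d+1}\cdot1+\tfrac d{d+1}\,\Omega\Omega^* .
\end{equation}

Consequently,
\[
e_1e_2e_1=(Y\otimes1)OO^*(Y^*\otimes1)=\tfrac1{d+1}e_1+\tfrac d{d+1}SS^* .
\]
Lemma \ref{lem:two} gives \eqref{eq:H1} and \eqref{eq:H2}. By Theorem \ref{thm:universal} there is a fiber functor $F$ with $F(V)=H$. The ring homomorphisms $\dim F(\cdot)$ and $\dim_q$ agree on $V$ and $\overline V$, hence everywhere. Theorem \ref{thm:duality} and Tannaka--Krein duality complete the proof.
\end{proof}

\begin{example}\label{exa:seven}
Take $d=7$, that is, $q=\sqrt2-1$. Fiducial vectors in this dimension were found by Appleby \cite{Appleby}. We verify one here, so that the example does not depend on the literature.

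Let $y:=\sqrt{1+\sqrt2}$, choose $z\in\C$ with $|z|=1$ and $z+\bar z=y$, and put $w:=-\sqrt2\,y$. Define
\[
(f(0),\dots,f(6)):=(w,\,z,\,z,\,\bar z,\,z,\,\bar z,\,\bar z).
\]
By Fourier inversion in $k$, the vector $f/\|f\|$ is fiducial if and only if
\[
G(j,m):=\sum_sf(s)\overline{f(s+j)}\,\overline{f(s+m)}f(s+j+m)=\frac{\|f\|^4}8(\delta_{j0}+\delta_{m0})
\]
for all $j,m$. We have $G(j,m)=G(m,j)=\overline{G(j,-m)}$. Also $G(2j,2m)=G(j,m)$, because $f(2s)=f(s)$. So only four values need to be checked. As $\|f\|^4=(w^2+6)^2=72+32\sqrt2$, they are as required:
\begin{align*}
G(0,0)&=w^4+6=18+8\sqrt2,\\
G(1,0)&=2w^2+5=9+4\sqrt2,\\
G(1,1)&=w^2+w(z+\bar z)+z^2+\bar z^2+z^4+\bar z^4=y^2(y^2-1-\sqrt2)=0,\\
G(1,2)&=1+z^2+\bar z^2+w(z+\bar z+z^3+\bar z^3)=y^2-1-\sqrt2\,y^2(y^2-2)=0 .
\end{align*}
Hence $\SU_{\sqrt2-1}(3)$ is monoidally equivalent to a quantum subgroup of $U_7^+$. By \cite{SG}, Theorem \ref{thm:Kac} also applies to $d=13$ and $d=19$.
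\end{example}

We turn to the ergodic theory of the discrete dual $\hat\KK$. Its unitary co-representations correspond to the unital $*$-representations of the Hopf $*$-algebra $\Pol(\KK)$, which is generated by the entries $u_{ab}$ of the fundamental co-representation. A vector $\xi$ is invariant if $u_{ab}\xi=\delta_{ab}\xi$ for all $a,b$. Property~(T) means that almost invariant vectors force a nonzero invariant vector \cite{Fima}.

Put $\chi:=\frac1d\sum_au_{aa}$. In a representation, $\chi$ acts as the average over a normal state of $\ell^\infty(\hat\KK)$. The next result therefore says that the mean ergodic theorem (cf.\ \cite[Theorem 2.2]{RV}) holds for $\hat\KK$ in operator norm, at a rate that does not depend on the action. Its proof adapts the \.Zuk type argument of Vaes and Valvekens \cite{VV}.

\begin{cor}\label{cor:T}
Let $\KK$ be as in Theorem \ref{thm:Kac}, and put $r:=(\sqrt{d+1}-1)^{-1}<1$. In every unital $*$-representation of $\Pol(\KK)$ on a Hilbert space, the projection $P$ onto the invariant vectors satisfies
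\[
\Bigl\|\Bigl(\frac{1+\chi+\chi^2}3\Bigr)^k-P\Bigr\|\le\Bigl(\frac{1+r+r^2}3\Bigr)^k\qquad(k\ge1).
\]
In particular, $\hat\KK$ is an infinite unimodular discrete quantum group with property~(T) and the fusion rules of $\SU(3)$.
\end{cor}

\begin{proof}
The fusion rules are commutative, so $\chi$ is normal. The vector $S$ is fixed by the third tensor power of $u$, that is,
\[
\sum_{a',b',c'}E(a',b',c')\,u_{aa'}u_{bb'}u_{cc'}=E(a,b,c)1 .
\]
Multiply on the left by $\overline{E(m,b,c)}\,u_{am}^*$ and sum over $a,m,b,c$. Since $u$ is unitary and $Y$ is an isometry, \eqref{eq:O} gives
\begin{equation}\label{eq:zuk}
\sum_{b,b',c,c'}\langle O(\delta_c\otimes\delta_{c'}),\delta_b\otimes\delta_{b'}\rangle\,u_{bb'}u_{cc'}=d\chi^* .
\end{equation}
For a unit vector $\xi$, consider the unit vectors
\[
A:=d^{-1/2}\sum_{c,c'}\delta_c\otimes\delta_{c'}\otimes u_{cc'}\xi,\qquad B:=d^{-1/2}\sum_{b,b'}\delta_b\otimes\delta_{b'}\otimes u_{bb'}^*\xi .
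\]
Their components along $\Omega$ are $\Omega\otimes\chi\xi$ and $\Omega\otimes\chi^*\xi$. By \eqref{eq:zuk}, $\langle(O\otimes1)A,B\rangle=\langle\chi^*\xi,\xi\rangle$. The operator $O$ fixes $\Omega$, and by \eqref{eq:OO} it has norm $(d+1)^{-1/2}$ on the invariant subspace $\Omega^\perp$. Therefore
\[
|\langle(\chi^*-\chi^2)\xi,\xi\rangle|\le\frac{1-\|\chi\xi\|^2}{\sqrt{d+1}} .
\]
Applying this to approximate eigenvectors, we see that every $\zeta$ in the spectrum of $\chi$ satisfies
\[
|\zeta|(1-|\zeta|)\le|\bar\zeta-\zeta^2|\le\frac{1-|\zeta|^2}{\sqrt{d+1}} .
\]
So either $\zeta^3=1$ or $|\zeta|\le r$.

If $\chi\xi=\xi$, then $A=\Omega\otimes\xi$, which means that $\xi$ is invariant. Thus $P$ is the spectral projection of $\chi$ at $1$, and the estimate follows from the spectral theorem. Finally, if there are almost invariant vectors, then $1$ lies in the spectrum of $\chi$. It is an isolated point, so $P\ne0$.
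\end{proof}

\begin{rem}
The duals of the Kac type quantum groups in Theorem \ref{thm:SIC} also have property~(T). Indeed, the category $\Rep(\PSU_q(3))$ has property~(T), and in the Kac case this is equivalent to property~(T) of the discrete dual \cite{Arano,PV}.
\end{rem}

\begin{problem}
Can $\PSU_q(n)$ have an ergodic action of maximal multiplicity when $n\ge4$? For odd $n$, natural candidates are the higher rank SICs of \cite{AFK}, whose dimensions are integer values of $[n]$.
\end{problem}

\begin{problem}
For $n\ge3$, determine all $q$ for which Question A has a positive answer. Is there a version of Theorem \ref{thm:filtrations} for the other Lie types?
\end{problem}

\appendix
\section{The universal property of \texorpdfstring{$\Rep(\SU_q(n))$}{Rep(SUq(n))}}

Results close to Theorem \ref{thm:universal} appear in \cite{KW,Pinzari}, with various normalizations. Since the unit of $\E_I$ need not be simple and the sign in \eqref{eq:H3} matters, we give the argument.

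Let $\mathcal H_m$ be the Hecke algebra generated by idempotents $e_1,\dots,e_{m-1}$, subject to \eqref{eq:H1} for neighbouring indices and to commutation for the other pairs. It contains a central idempotent $a_m$ that acts as $e_1\wedge\dots\wedge e_{m-1}$ whenever the $e_i$ are represented by projections. We use quantum Schur--Weyl duality \cite{Jimbo,Wenzl}: the natural map $\mathcal H_m\to\End(V^{\otimes m})$ is onto, and its kernel is the ideal generated by $a_{n+1}$, or zero if $m\le n$.

\begin{proof}[Proof of Theorem \ref{thm:universal}]
We treat both categories as strict, and write $R:\one\to V^{\otimes n}$ for the normalized quantum determinant. On $X^{\otimes(n+1)}$, the projection $a_{n+1}$ lies under both $SS^*\otimes1$ and $1\otimes SS^*$. By \eqref{eq:H3} their product has norm at most $[n]^{-1}<1$, so $a_{n+1}=0$ there. We obtain unital $*$-homomorphisms $\rho_m:\End(V^{\otimes m})\to\End(X^{\otimes m})$ with
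\[
\rho_{m+m'}(T\otimes T')=\rho_m(T)\otimes\rho_{m'}(T'),\qquad\rho_n(RR^*)=SS^* .
\]

A nonzero morphism $T:V^{\otimes k}\to V^{\otimes l}$ exists only if $k\equiv l\pmod n$. Choose $i,j\ge0$ with $k+in=l+jn=:m$, and put
\[
\tilde T:=(R^{\otimes j}\otimes1)T(R^{\otimes i}\otimes1)^*,\qquad F(T):=(S^{\otimes j}\otimes1)^*\rho_m(\tilde T)(S^{\otimes i}\otimes1).
\]
Increasing $i$ and $j$ by one replaces $\tilde T$ by $RR^*\otimes\tilde T$, so $F(T)$ does not depend on the choice. The identity $\rho_n(RR^*)=SS^*$ shows that $F$ respects composition. By construction $F$ preserves adjoints, extends every $\rho_m$, and satisfies $F(R)=S$ and $F(T\otimes1_V)=F(T)\otimes1_X$.

It remains to prove that $F(1_V\otimes T)=1_X\otimes F(T)$. The morphisms $T$ with this property include all endomorphisms. They are closed under composition, adjoints and tensoring by $1_V$ on the right. They also include $R$, because \eqref{eq:H3} gives
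\[
1\otimes R=(-1)^{n-1}[n]\,(1\otimes RR^*)(R\otimes1),
\]
together with the same identity for $S$. Since $T=(R^{\otimes j}\otimes1)^*\tilde T(R^{\otimes i}\otimes1)$, every morphism has the property.

Thus $F$ is a unitary tensor functor on the tensor powers of $V$. Every object of $\Rep(\SU_q(n))$ is a direct sum of subobjects of these, and $\E_I$ has direct sums and subobjects. So $F$ extends to the whole category.
\end{proof}

\end{document}
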